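\documentclass[aps,pra,amsfonts,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\bra#1{\langle #1|}
\def\ket#1{|#1\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A square-root limit to multipartite entanglement generation with fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Identical particles that pass through a linear setup become entangled when one post-selects one particle per output. For $N$ particles, the Schmidt rank of the resulting state cannot exceed the number $N!$ of many-particle paths. The optimal bound is known for bosons. For fermions, it equals the tensor rank of the determinant, for which all previous upper bounds grow as $N^{N-o(N)}$. Here, we prove that the fermionic Schmidt rank is at most $(2\pi N)^{N/2}$, for every particle number and every local dimension, and at most $[(\pi+o(1))N]^{N/2}$ for large $N$. To leading order, this halves the best bound on the generalized Schmidt number. The proof replaces the sum over paths by an exact sum over the points at which the cell walls of $N$ displaced lattices cross. For a setup with only $P$ paths, we obtain the bound $\frac12(\sqrt2\,\pi)^N\sqrt P$. The square root is optimal among decompositions in which no term has a larger norm than the state itself.
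\end{abstract}

\maketitle

\section{Introduction}

Interference can entangle particles that never interact. Most multi-photon entangled states are obtained in this way, by linear optics and coincidence detection \cite{Pan}, and the same mechanism is available for bosonic and fermionic atoms \cite{Popescu}. How much entanglement it can supply may be measured by the Schmidt rank $R$, the least number of product vectors whose sum is the given state, or by the generalized Schmidt number $\log_2R$ \cite{EB}.

Tichy, Mintert and Buchleitner \cite{TMB} described such schemes in a common framework. They showed that $N$ initially separable particles yield a state with $R\le N!$, since each way of assigning the particles to the outputs contributes one product vector. This combinatorial bound does not distinguish bosons from fermions. The optimal bounds, $R_{\rm B}(N)$ and $R_{\rm F}(N)$, are the tensor ranks of the permanent and of the determinant, and these do differ. The bosonic problem is solved: Glynn's formula \cite{Glynn} and a recent matching lower bound \cite{HJKKS} give $R_{\rm B}(N)=2^{N-1}$.

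For fermions, Han, Ju and Kim \cite{HJK} proved $R_{\rm F}(N)\ge N^{N-1}/(N-1)!$, which grows essentially as $e^N$. The upper bounds have stayed close to $N!$ (see Table~\ref{tab}). Derksen \cite{Derksen} gained an exponential factor. Houston, Goucher and Johnston \cite{HGJ} reached the Bell number $B_N$, which grows roughly as $[N/(e\ln N)]^N$. The best bound to date is $B_N-2^{N-1}+N+1$, due to Ju, Choi and Kim \cite{JCK}. All of these leave the leading term $N\log_2N$ in the bound on the Schmidt number unchanged.

Here, we reduce that term by one half. We prove $R_{\rm F}(N)\le(2\pi N)^{N/2}$, and we show that the Schmidt rank reached with any given fermionic setup is bounded, up to an exponential factor, by the \emph{square root} of its number of paths.

Our argument draws on several earlier ideas. Lattice tilings led to the determinant formula of Ref.~\cite{HGJ}. The closest precedent is the theorem of Avvakumov and Karasev \cite{AK} that a periodic triangulation of $\mathbb R^N$ decomposes the determinant into one term per simplex, which they used to bound the size of triangulations from below. We use a dual form of this connection, in the opposite direction. That tiles of unit volume can have a surface of order $\sqrt N$ is familiar from work on rounding schemes and parallelotopes \cite{KORW,NR}. Our treatment of individual setups uses the mixed cells of Huber and Sturmfels \cite{HS}, and counts them by analogy with the square-root law for real zeros of random polynomial systems \cite{SS,MR}.

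We recall the scattering model in Section~\ref{frame}. In Section~\ref{repre}, we derive a new representation of the fermionic states and obtain the bound from it. Setups with restricted connectivity and the question of tightness are treated in Section~\ref{sparse}, before we conclude in Section~\ref{concl}. Appendix~\ref{appA} derives the asymptotic constant, and Appendix~\ref{appB} the bound for restricted connectivity.

\begin{table}[h]
\begin{tabular}{lll}
Upper bound on $R_{\rm F}(N)$ & Leading term of its logarithm\quad & Origin\\ \hline\hline
$N!$ & $N\log_2N$ & Ref.~\cite{TMB}\\
$(5/6)^{\lfloor N/3\rfloor}N!$ & $N\log_2N$ & Ref.~\cite{Derksen}\\
$B_N$ & $N\log_2N$ & Ref.~\cite{HGJ}\\
$B_N-2^{N-1}+N+1$\qquad & $N\log_2N$ & Ref.~\cite{JCK}\\
$(2\pi N)^{N/2}$ & $\frac12N\log_2N$ & Eq.~(\ref{main})\\
$[(\pi+o(1))N]^{N/2}$ & $\frac12N\log_2N$ & Eq.~(\ref{asym})
\end{tabular}
\caption{Bounds on the Schmidt rank of the states generated with $N$ fermions.}\label{tab}
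\end{table}

\section{Framework for entanglement generation}\label{frame}

\subsection{Physical situation}

We adopt the model of Ref.~\cite{TMB}. Each of $N$ spatial input modes holds one fermion with a $d$-dimensional internal degree of freedom. The initial state is separable, and there are no auxiliary particles. The creation operator of the particle in input $a$ evolves as
\begin{equation}
\hat a_a^\dagger\rightarrow\sum_{m=1}^N\sum_{j=1}^dW_{a,(m,j)}\,\hat b_{m,j}^\dagger ,
\end{equation}
where $m$ labels the spatial output and $j$ the internal state. We impose no condition on $W$, so that losses and arbitrary operations on the internal states are included. The amplitudes that lead from input $a$ to output $m$ form the vector $\ket{w_{a,m}}=\sum_jW_{a,(m,j)}\ket j$.

Post-selection retains the terms with one particle in every spatial output. Ordering the anticommuting operators $\hat b^\dagger_{m,j}$ by $m$, one obtains the unnormalized $N$-qudit state \cite{TMB}
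\begin{equation}
\ket\Phi=\sum_{\sigma\in S_N}\sgn(\sigma)\bigotimes_{m=1}^N\ket{w_{\sigma(m),m}} . \label{state}
\end{equation}
Each permutation $\sigma$ is a \emph{many-particle path}, along which particle $\sigma(m)$ reaches output $m$.

\subsection{Reduction to the antisymmetric state}

Define linear maps $L_m:\mathbb C^N\to\mathbb C^d$ by $L_m\ket a=\ket{w_{a,m}}$. Then
\begin{equation}
\ket\Phi=(L_1\otimes\dots\otimes L_N)\ket{D_N},\qquad
\ket{D_N}=\sum_{\sigma\in S_N}\sgn(\sigma)\ket{\sigma(1),\dots,\sigma(N)} . \label{local}
\end{equation}
Local maps take product vectors to product vectors, so $R(\Phi)\le R(D_N)$. For $d\ge N$, the lossless setup with $\ket{w_{a,m}}=\ket a/\sqrt N$ generates $\ket{D_N}$ itself, up to normalization. The largest Schmidt rank available to $N$ fermions is therefore
\begin{equation}
R_{\rm F}(N)=R(D_N).
\end{equation}
For $u\in\mathbb C^N$, we write $\ket u=\sum_au_a\ket a$. The overlap of $\ket{D_N}$ with a product vector is then
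\begin{equation}
\bra{D_N}\big(\ket{u_1}\otimes\dots\otimes\ket{u_N}\big)=\det(u_1,\dots,u_N). \label{overlap}
\end{equation}

\section{State representation and square-root bound}\label{repre}

We now construct decompositions of $\ket{D_N}$ in an auxiliary space $\mathbb R^N$, with $N\ge2$, whose coordinates correspond to the input particles. Every lattice in this space yields such a decomposition, and the number of terms is controlled by the surface of its Wigner--Seitz cell.

\subsection{Crossings of displaced lattices}\label{cross}

Let $\Lambda\subset\mathbb R^N$ be a lattice whose unit cell has volume one, and let $T=\mathbb R^N/\Lambda$ be the associated torus. The Wigner--Seitz (or Voronoi) cell $V$ consists of the points that are at least as close to the origin as to any other lattice point. It is a convex polytope of volume one. Each of its facets has the form $F_u=V\cap(V+u)$ with $u\in\Lambda$, and lies in the hyperplane that bisects the segment from $0$ to $u$.

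We denote the set of these vectors $u$ by $U$, the unit normal of $F_u$ by $n_u=u/|u|$, its area by $A_u$, and the total surface by $A=\sum_{u\in U}A_u$. Since $F_{-u}=F_u-u$, it suffices to keep a set $U_+$ with one vector from each pair $\pm u$. The walls between the cells $V+\lambda$, $\lambda\in\Lambda$, form the closed set
\begin{equation}
\Sigma=\bigcup_{u\in U_+}(F_u+\Lambda).
\end{equation}
For $x\notin\Sigma$, let $q(x)$ be the nearest lattice point. This function is constant inside each cell and obeys $q(x+\lambda)=q(x)+\lambda$. Only two cells meet at an interior point of the facet $F_u+\lambda$, and $q$ jumps by $u$ when we pass through such a point in the direction $n_u$.

We give each output $m$ its own copy of the walls, displaced by $y_m$. A \emph{crossing} is a point $x\in T$ with $x-y_m\in\Sigma$ for all $m$. We call it \emph{regular} if, for every $m$, the point $x-y_m$ lies, modulo $\Lambda$, in the interior of a facet $F_{u_m}$ with $u_m\in U_+$, and if $u_1,\dots,u_N$ are linearly independent.

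Let the $y_m$ be independent and uniformly distributed on $T$. For given $u_1,\dots,u_N\in U_+$, the crossings on the corresponding facets are given by the preimages of $(y_1,\dots,y_N)$ under the map
\begin{equation}
T\times F_{u_1}\times\dots\times F_{u_N}\to T^N,\qquad (x,f_1,\dots,f_N)\mapsto(x-f_1,\dots,x-f_N).
\end{equation}
This map is locally affine, and both spaces have dimension $N^2$. If we split the $m$th component of the image into its parts tangential and normal to $F_{u_m}$, the differential becomes block triangular. One diagonal block is minus the identity, and the other is $x\mapsto(n_{u_m}\cdot x)_m$. The Jacobian thus has the constant modulus $|\det(n_{u_1},\dots,n_{u_N})|$.

If this determinant vanishes, the whole image has measure zero. The same is always true of the image of the set on which some $f_m$ lies on the boundary of its facet. With probability one, all crossings are therefore regular. Moreover, since $T$ has volume one, the mean number of preimages is the Jacobian times the volume of the domain. The number $C$ of crossings consequently has the mean
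\begin{equation}
\E\,C=\sum_{u_1,\dots,u_N\in U_+}|\det(n_{u_1},\dots,n_{u_N})|\prod_{m=1}^NA_{u_m}, \label{meanC}
\end{equation}
an instance of the translative formulas of integral geometry \cite{SW}. In particular, $C$ is finite with probability one.

\subsection{Crossing representation}

Fix displacements with finitely many crossings, all regular, and let $u_m(x)$ be the facet vector of output $m$ at the crossing $x$. We claim that
\begin{equation}
\ket{D_N}=\sum_{\text{crossings }x}\sgn\det\big(u_1(x),\dots,u_N(x)\big)\;\bigotimes_{m=1}^N\ket{u_m(x)} . \label{rep}
\end{equation}
It suffices to compare the overlaps of both sides with products of real vectors $\xi_1,\dots,\xi_N$. By (\ref{overlap}), the left-hand side gives $\det(\xi_1,\dots,\xi_N)$. We will obtain both overlaps from a single integral.

Let $\chi$ be a smooth, spherically symmetric probability density supported in the ball of radius $\epsilon$. With representatives $y_m\in\mathbb R^N$, set
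\begin{equation}
\varphi_m(x)=\int d^Nz\;\chi(z)\;\xi_m\cdot q(x-y_m-z).
\end{equation}
The function $\varphi_m(x)-\xi_m\cdot x$ is smooth and $\Lambda$-periodic. Hence, $d\varphi_m$ is a closed one-form on $T$ that differs from the constant form $\xi_m\cdot dx$ by an exact form. By Stokes' theorem, the exact parts do not contribute to the integral of $d\varphi_1\wedge\dots\wedge d\varphi_N$, so that
\begin{equation}
\int_Td^Nx\;\det(\nabla\varphi_1,\dots,\nabla\varphi_N)=\det(\xi_1,\dots,\xi_N) \label{stokes}
\end{equation}
for every $\epsilon>0$.

We now evaluate this integral for small $\epsilon$. Choose $\epsilon_0$ such that the balls of radius $2\epsilon_0$ around the crossings are embedded in $T$ and disjoint, and such that each ball meets only one facet of each of the $N$ wall systems. The gradient $\nabla\varphi_m$ vanishes at distances larger than $\epsilon$ from $\Sigma+y_m$. The integrand is thus supported on the points that are $\epsilon$-close to all $N$ wall systems. Since $T$ is compact, these points lie within distance $\epsilon_0$ of the crossings once $\epsilon<\epsilon_0$ is small enough.

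Consider one crossing $x_0$, with $u_m=u_m(x_0)$, and introduce the coordinates $t_m=n_{u_m}\cdot(x-x_0)$. In the ball of radius $2\epsilon_0$, the function $q(x-y_m)$ is a constant plus $u_m$ times the unit step function of $t_m$. In the ball of radius $\epsilon_0$, we therefore have
\begin{equation}
\nabla\varphi_m(x)=(\xi_m\cdot u_m)\,\chi_1(t_m)\,n_{u_m},
\end{equation}
where $\chi_1$ is the one-dimensional marginal of $\chi$. Because the normals are independent, this ball contains the entire region $|t_1|,\dots,|t_N|\le\epsilon$ for small $\epsilon$. Integrating in the coordinates $t_m$, we find that the ball contributes
\begin{equation}
\frac{\det(n_{u_1},\dots,n_{u_N})}{|\det(n_{u_1},\dots,n_{u_N})|}\;\prod_{m=1}^N(\xi_m\cdot u_m)
\end{equation}
to (\ref{stokes}). This is exactly the overlap of the corresponding term in (\ref{rep}), and the sum over all crossings proves the claim. Applying the maps $L_m$ to (\ref{rep}), we obtain a representation of every state (\ref{state}) with one product vector per crossing.

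\subsection{Square-root bound}\label{sqroot}

There are displacements for which all crossings are regular and $C\le\E\,C$. Therefore, $R_{\rm F}(N)\le\E\,C$ for every lattice.

To estimate (\ref{meanC}), let $n$ be the random unit vector that equals $n_u$, $u\in U_+$, with probability $2A_u/A$. For independent copies $n_1,\dots,n_N$, we then have $\E\,C=(A/2)^N\,\E|\det(n_1,\dots,n_N)|$. The matrix $M=\E\,nn^{\mathsf T}$ is positive semidefinite and has unit trace. Expanding the determinant, we find
\begin{equation}
\E\det(n_1,\dots,n_N)^2=\sum_{\sigma,\tau\in S_N}\sgn(\sigma)\sgn(\tau)\prod_{m=1}^NM_{\sigma(m),\tau(m)}=N!\det M\le\frac{N!}{N^N},
\end{equation}
where the last step is the inequality of arithmetic and geometric means for the eigenvalues of $M$. The Cauchy--Schwarz inequality now gives
\begin{equation}
R_{\rm F}(N)\le\left(\frac{A}{2\sqrt N}\right)^{N}\sqrt{N!}\;. \label{surface}
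\end{equation}

It remains to find a lattice with a small surface $A$. The cell $V$ is the union of the pyramids with apex $0$ and base $F_u$. Their heights are $|u|/2$, and their volumes $v_u=A_u|u|/(2N)$ add up to one. Thus,
\begin{equation}
A=2N\sum_{u\in U}\frac{v_u}{|u|},\qquad\sum_{u\in U}v_u=1, \label{pyramid}
\end{equation}
and we need a lattice without short vectors.

Such a lattice is supplied by the classical Minkowski--Hlawka argument. According to Siegel's mean value theorem \cite{Siegel}, for $N\ge2$ there is a probability distribution on the lattices of unit cell volume such that
\begin{equation}
\E_\Lambda\sum_{u\in\Lambda\setminus\{0\}}f(u)=\int d^Nu\,f(u) \label{siegel}
\end{equation}
for every bounded, compactly supported, Riemann integrable $f$. Let $\kappa_N=\pi^{N/2}/\Gamma(N/2+1)$ be the volume of the unit ball, so that the ball of radius $r=\kappa_N^{-1/N}$ has volume one. On average, this ball contains one nonzero lattice vector. Since such vectors come in pairs, it contains none with probability at least $1/2$. In that case, (\ref{pyramid}) yields $A\le2N/r$, and (\ref{surface}) becomes
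\begin{equation}
R_{\rm F}(N)\le\kappa_N\,N^{N/2}\sqrt{N!}\;. \label{explicit}
\end{equation}
Stirling's inequalities give $\kappa_N\le(2\pi e/N)^{N/2}/\sqrt{\pi N}$ and $N!\le e\sqrt N(N/e)^N$. Since $e\sqrt N<\pi N$, we arrive at our main result: every state generated with $N$ fermions satisfies
\begin{equation}
R(\Phi)\le R_{\rm F}(N)\le(2\pi N)^{N/2}, \label{main}
\end{equation}
for all $d$ and all scattering matrices $W$.

For large $N$, almost all of the weight $v_u$ in (\ref{pyramid}) can be placed on vectors of length at least $(\sqrt2-o(1))\,r$. As we prove in Appendix~\ref{appA}, this sharpens the bound to
\begin{equation}
R_{\rm F}(N)\le\big[(\pi+o(1))\,N\big]^{N/2},\qquad N\to\infty. \label{asym}
\end{equation}

\subsection{Interpretation}

The sum over paths is itself a crossing representation. For the cubic lattice, the facet vectors are the unit vectors, there is one crossing per permutation, and (\ref{rep}) reduces to the definition of $\ket{D_N}$. For a general lattice, the overlap of (\ref{rep}) with $\ket{D_N}$ gives the sum rule
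\begin{equation}
\sum_{\text{crossings }x}\big|\det\big(u_1(x),\dots,u_N(x)\big)\big|=N!\,.
\end{equation}
A crossing thus does the work of as many paths as there are unit cells in the parallelepiped spanned by its facet vectors. The cube, with $A=2N$, is an inefficient choice in this respect. A rounder cell has a surface of order $\sqrt N$, which saves a factor of order $\sqrt N$ at each of the $N$ outputs.

This saving has no classical counterpart. A product probability distribution that is supported on permutations must be concentrated on a single one, because the supports of its $N$ factors are disjoint. A uniformly random assignment of $N$ distinguishable objects therefore requires all $N!$ product distributions. The terms of (\ref{rep}), in contrast, may contain components in which several outputs receive the same particle, and these cancel in the sum.

\section{Setups with restricted connectivity}\label{sparse}

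\subsection{Bound in terms of many-particle paths}

In many setups, an output can be reached only from some of the inputs. Let $I_m$ be the set of inputs $a$ with $\ket{w_{a,m}}\ne0$. The contributing paths form the set $\mathcal P$ of permutations with $\sigma(m)\in I_m$ for all $m$, and we denote their number by $P\ge1$. In (\ref{local}), we may then replace $\ket{D_N}$ by
\begin{equation}
\ket{D_{\mathcal P}}=\sum_{\sigma\in\mathcal P}\sgn(\sigma)\ket{\sigma(1),\dots,\sigma(N)} .
\end{equation}
Path counting gives $R(\Phi)\le P$, which can be far below (\ref{main}).

The square root persists if each output is given walls that depend only on the coordinates in $I_m$. In Appendix~\ref{appB}, we construct in this way a list of at most $(\pi/\sqrt2)^N\sqrt P$ tuples $(u_1,\dots,u_N)$, with $u_m\in\{0,\pm1\}^N$ supported in $I_m$, such that
\begin{equation}
\ket{D_{\mathcal P}}=\frac1{2^{N-1}}\sum_{(u_1,\dots,u_N)}\ \sum_{\substack{\delta\in\{\pm1\}^N\\ \delta_1=1}}\sgn\det(u_1,\dots,u_N)\,\Big(\prod_{a=1}^N\delta_a\Big)\bigotimes_{m=1}^N\Big(\sum_{a=1}^N\delta_au_{m,a}\ket a\Big). \label{repP}
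\end{equation}
Counting the terms, we find for every fermionic setup with $P$ paths
\begin{equation}
R(\Phi)\le\tfrac12\big(\sqrt2\,\pi\big)^N\sqrt P . \label{pathbound}
\end{equation}

As an example, call a setup $k$-regular if every input is connected to exactly $k$ outputs and every output to exactly $k$ inputs. The permanent of a doubly stochastic $N\times N$ matrix is at least $N!/N^N$ \cite{vdW}, and $N!\ge e(N/e)^N$. Hence,
\begin{equation}
P\ge k^N\frac{N!}{N^N}\ge\frac{k^N}{e^{N-1}}. \label{regular}
\end{equation}
The bound (\ref{pathbound}) is therefore exponentially smaller than $P$ whenever $k>2\pi^2e$, i.e., for every $k\ge54$.

\subsection{Tightness of bounds}\label{tight}

The square root cannot be improved without very large cancellations. Suppose that $\ket{D_{\mathcal P}}$, which has norm $\sqrt P$, is a sum of $R'$ product vectors of norm at most $c\sqrt P$. The overlap of $\ket{D_{\mathcal P}}$ with a product vector is the determinant (\ref{overlap}) with the entries outside the sets $I_m$ replaced by zero. By Hadamard's inequality, its modulus is at most the norm of the product vector. Taking the overlap of the whole sum with $\ket{D_{\mathcal P}}$, we obtain $P\le R'c\sqrt P$, or
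\begin{equation}
R'\ge\sqrt P/c . \label{lower}
\end{equation}
For $P=N!$, this is the argument that determines the nuclear norm of the determinant \cite{Derksen}.

For a $k$-regular connectivity, the state $\ket{D_{\mathcal P}}$ is generated, up to normalization, by the lossless setup with $\ket{w_{a,m}}=\ket a/\sqrt k$ for $a\in I_m$. By (\ref{regular}), each term of (\ref{repP}) has a squared norm of at most $4^{1-N}k^N\le(e/4)^{N-1}P\le P$, so that $c=1$ is admissible. Let $R_1$ be the least number of terms in a decomposition in which no term has a larger norm than the state. We have shown that
\begin{equation}
\sqrt P\le R_1(D_{\mathcal P})\le\tfrac12\big(\sqrt2\,\pi\big)^N\sqrt P
\end{equation}
for every $k$-regular connectivity. In particular, $\log_2R_1(D_N)=\frac12N\log_2N+O(N)$.

The lower bound concerns $R_1$, and not the unrestricted Schmidt rank. For the latter, (\ref{lower}) shows that a decomposition of $\ket{D_N}$ with at most $N^{(1/2-\alpha)N}$ terms, $\alpha>0$, must contain a term whose norm is at least $(N^\alpha/\sqrt e)^N$ times that of the state.

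\subsection{Interpretation and consequences}

By counting parameters, a generic $N$-qudit state has $R\ge d^N/(Nd)$. For $d=N$, fermions can thus reach at most half of the generic Schmidt number, to leading order. By (\ref{asym}), their Schmidt rank is exponentially smaller than the generic one as soon as $d\ge\beta\sqrt N$ with a fixed $\beta>\sqrt\pi$. The bounds $N!$ and $B_N$ fall below $d^N$ only when $d$ is of order $N$ and $N/\ln N$, respectively. For an entangled initial state of Schmidt rank $R_{\rm in}$, the bound (\ref{main}) applies to each product term, and gives $R\le R_{\rm in}(2\pi N)^{N/2}$.

The gain over Ref.~\cite{JCK} is a factor $N^{N/2-o(N)}$, but for few particles the earlier bound remains the better one. A sufficient condition for (\ref{main}) to be smaller is $N\ge1000$. To see this, keep only the term $j=\lceil N/5\rceil$ in Dobi\'nski's series $B_N=e^{-1}\sum_jj^N/j!$. For $N\ge1000$, this gives
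\begin{equation}
B_N\ge e^{N/5-2}(N/5)^{4N/5-3/2}\ge\frac{1.06^N}{e^2(N/5)^{3/2}}\,(2\pi N)^{N/2}>(2\pi N)^{N/2}+2^{N-1}.
\end{equation}

The result also bears on the determinant as a polynomial. A product of $N$ linear forms is a linear combination of $2^{N-1}$ $N$th powers of linear forms (see, e.g., Ref.~\cite{HGJ}). The Waring rank of the $N\times N$ determinant, i.e., the least number of such powers that add up to it, is therefore at most $\frac12(8\pi N)^{N/2}$. Here, too, the best previous bound was of order $N^{N-o(N)}$ \cite{JCK}.

\section{Conclusions and outlook}\label{concl}

Counting many-particle paths overestimates the entanglement that fermions can generate. Up to a factor exponential in $N$, the Schmidt rank is bounded by the square root of the number of paths, whatever the connectivity of the setup. Together with the lower bound of Ref.~\cite{HJK}, we have
\begin{equation}
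\frac{N^{N-1}}{(N-1)!}\le R_{\rm F}(N)\le\big[(\pi+o(1))N\big]^{N/2}.
\end{equation}

Whether $R_{\rm F}(N)$ grows exponentially, as its bosonic counterpart does, remains open. Section~\ref{tight} shows that any further reduction of the exponent $1/2$ would require product terms of superexponentially large relative norm. Our decompositions were obtained by averaging over lattices, displacements and random offsets. Explicit choices of these might also improve the bounds at the small particle numbers that are accessible in experiments.

\appendix

\section{Derivation of the asymptotic bound}\label{appA}

We derive (\ref{asym}), with $\Lambda$ distributed as in (\ref{siegel}). Fix $t$ with $1<t<\sqrt2$. Since $t^2(1-t^2/4)<1$, we can choose $\rho>1$, independent of $N$, such that
\begin{equation}
\gamma=t\sqrt{\rho^2-t^2/4}<1 .
\end{equation}
Call $u\in U$ \emph{short} if $|u|\le tr$, and let $\eta=\sum_{u\text{ short}}v_u$ be the total volume of the pyramids over the corresponding facets. We bound separately the contributions of the parts of these facets inside and outside the ball of radius $\rho r$.

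\subsection{Inner parts}

The part of $F_u$ inside that ball is contained in an $(N-1)$-dimensional ball of radius $(\rho^2r^2-|u|^2/4)^{1/2}$. The cone over it has a volume of at most
\begin{equation}
\frac{|u|}{2N}\,\kappa_{N-1}\left(\rho^2r^2-|u|^2/4\right)^{(N-1)/2}.
\end{equation}
We sum this expression over all nonzero lattice vectors with $|u|\le tr$, and apply (\ref{siegel}). With $|u|=sr$, the radial volume element is $Ns^{N-1}ds$, and $r^N=1/\kappa_N$. The mean of the sum is thus
\begin{equation}
\frac{\kappa_{N-1}}{2\kappa_N}\int_0^tds\;s\left[s^2\left(\rho^2-s^2/4\right)\right]^{(N-1)/2}\le N\gamma^{N-1}. \label{inner}
\end{equation}
Here we used that the square bracket increases for $s^2\le2\rho^2$, and that $\kappa_N\ge2\kappa_{N-1}/N$, because the unit ball contains a double cone of that volume.

\subsection{Outer parts}

Let $O\subset V$ be the union of the segments from the origin to those boundary points of $V$ whose norm exceeds $\rho r$. Let $K$ be the ball of radius $\sqrt\rho\,r$, which has volume $b=\rho^{N/2}$. Since $O\cap K\subset\rho^{-1/2}O$, we have
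\begin{equation}
\vol O\le 1/b+\vol(V\setminus K). \label{outer}
\end{equation}
For $x\in V$, let $X(x)$ be the number of lattice points in $x+K$. The origin is a nearest lattice point to $x$, so $X$ vanishes on $V\setminus K$. The translates of $V$ tile space, and therefore
\begin{equation}
\int_Vd^Nx\,X=b,\qquad\int_Vd^Nx\,X^2=\sum_{u\in\Lambda}\vol\big(K\cap(K+u)\big).
\end{equation}
In the last sum, the term $u=0$ equals $b$, and the remaining terms have the total mean $b^2$ by (\ref{siegel}). Consequently,
\begin{equation}
\E_\Lambda\vol(V\setminus K)\le\frac1{b^2}\,\E_\Lambda\int_Vd^Nx\,(X-b)^2=\frac1b . \label{cheb}
\end{equation}

\subsection{Choice of the lattice}

Equations (\ref{inner}), (\ref{outer}) and (\ref{cheb}) show that $\E_\Lambda\,\eta\le\eta_N$, where $\eta_N=N\gamma^{N-1}+2\rho^{-N/2}$ tends to zero. By Markov's inequality, $\eta\le3\eta_N$ holds with probability at least $2/3$. By Section~\ref{sqroot}, all nonzero lattice vectors are longer than $r$ with probability at least $1/2$. Some lattice has both properties, and for this lattice (\ref{pyramid}) gives
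\begin{equation}
A\le\frac{2N}r\left(\frac1t+3\eta_N\right).
\end{equation}
Inserting this into (\ref{surface}), and estimating as after (\ref{explicit}), we find $R_{\rm F}(N)\le(2\pi N)^{N/2}(1/t+3\eta_N)^N$. Hence, $\limsup_{N\to\infty}R_{\rm F}(N)^{2/N}/N\le2\pi/t^2$. Since $t$ can be taken arbitrarily close to $\sqrt2$, this proves (\ref{asym}).

\section{Derivation of the bound for restricted connectivity}\label{appB}

We derive the representation (\ref{repP}) and the bound on its number of tuples.

\subsection{Walls and crossings}

Let $Q_m$ be the set of vectors $z\in\{0,1\}^N$ that are supported in $I_m$. We assign a real offset $h_m(z)$ to each $m$ and each $z\in Q_m$, and define the affine functions
\begin{equation}
g_{m,z}(x)=z\cdot x+h_m(z),\qquad x\in\mathbb R^N .
\end{equation}
The walls of output $m$ now consist of the points $x$ at which $\max_{z\in Q_m}g_{m,z}(x)$ is attained more than once. A crossing is again a point on the walls of all outputs. For generic offsets, the crossings correspond to the mixed cells of Ref.~\cite{HS}, but we will not need any result about these.

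For almost all offsets, every crossing is regular in the following sense: for each $m$ there are exactly two maximizers $z_m,z_m'$, and the differences $u_m=z_m-z_m'$ are linearly independent. Indeed, a crossing solves the $N$ equations
\begin{equation}
u_m\cdot x=h_m(z_m')-h_m(z_m), \label{ties}
\end{equation}
and a third maximizer for some $m$ adds one more equation of this type. If the crossing is not regular, we thus obtain $N$ or $N+1$ equations with linearly dependent left-hand sides. Their right-hand sides are linearly independent linear functions of the offsets, so a solution exists only if the offsets lie in a certain hyperplane. There are finitely many such hyperplanes, and we assume that the offsets avoid them. Each crossing is then determined by its maximizers, so there are finitely many. The list in (\ref{repP}) contains one tuple $(u_1,\dots,u_N)$ per crossing.

\subsection{Representation of the state}

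We first show that, for every permutation $\sigma$,
\begin{equation}
\sum_{\text{crossings}}\sgn\det(u_1,\dots,u_N)\prod_{m=1}^Nu_{m,\sigma(m)}=
\begin{cases}\sgn(\sigma),&\sigma\in\mathcal P,\\0,&\sigma\notin\mathcal P.\end{cases} \label{sign}
\end{equation}
The summands do not depend on which maximizer is called $z_m$. For $\sigma\notin\mathcal P$, they all vanish, because $u_m$ is supported in $I_m$. For $\sigma\in\mathcal P$, define the continuous map $G:\mathbb R^N\to\mathbb R^N$ by
\begin{equation}
G_m(x)=\max_{z\in Q_m,\ z_{\sigma(m)}=1}g_{m,z}(x)-\max_{z\in Q_m,\ z_{\sigma(m)}=0}g_{m,z}(x).
\end{equation}
Flipping the component $z_{\sigma(m)}$ pairs the terms of the two maxima, so that $|G_m(x)-x_{\sigma(m)}|\le2\max_z|h_m(z)|$. The straight-line homotopy between $G$ and the linear map $x\mapsto(x_{\sigma(m)})_m$ therefore has no zeros on or outside a sufficiently large sphere. By homotopy invariance, the Brouwer degree \cite{Deimling} of $G$ in the enclosed ball equals that of the linear map, which is $\sgn(\sigma)$.

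The zeros of $G$ are exactly the crossings with $u_{m,\sigma(m)}\neq0$ for all $m$. At such a point, we label the maximizers such that $u_{m,\sigma(m)}=1$. Then $G$ is affine in a neighborhood, with $\nabla G_m=u_m$. The degree is the sum of the signs of the Jacobian determinants at the zeros, which is the left-hand side of (\ref{sign}). This proves (\ref{sign}).

The sum over $\delta$ in (\ref{repP}) is Glynn's device \cite{Glynn} for removing all components that are not permutations. For a basis vector $\ket{a_1,\dots,a_N}$, it produces the factor
\begin{equation}
\frac1{2^{N-1}}\sum_{\delta:\ \delta_1=1}\ \prod_{a=1}^N\delta_a\prod_{m=1}^N\delta_{a_m}.
\end{equation}
This factor equals one if each of the labels $2,\dots,N$ occurs an odd number of times among the $a_m$, and zero otherwise. With only $N$ entries, the first case occurs exactly when $(a_1,\dots,a_N)$ is a permutation. Together with (\ref{sign}), this proves (\ref{repP}).

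\subsection{Number of crossings}

We choose the offsets independently from the Gumbel distribution, $\operatorname{Prob}[h\le s]=\exp(-e^{-s})$, which has the density $e^{-s}\exp(-e^{-s})$. All crossings are then regular with probability one.

Fix ordered pairs $(z_m,z_m')$ with linearly independent differences $u_m$. We replace the $2N$ offsets of these pairs by the solution $x$ of (\ref{ties}) and by the common values $s_m=g_{m,z_m}(x)=g_{m,z_m'}(x)$, i.e.,
\begin{equation}
h_m(z_m)=s_m-z_m\cdot x,\qquad h_m(z_m')=s_m-z_m'\cdot x .
\end{equation}
This linear substitution has the Jacobian $|\det(u_1,\dots,u_N)|$. The chosen pairs are the maximizers at $x$ if and only if $h_m(z)<s_m-z\cdot x$ for all $m$ and all other $z\in Q_m$. With $Z_m(x)=\sum_{z\in Q_m}e^{z\cdot x}$, the probability of this event is
\begin{align}
&|\det(u_1,\dots,u_N)|\int d^Nx\prod_{m=1}^N\int_{-\infty}^{\infty}ds_m\;e^{-2s_m}\,e^{(z_m+z_m')\cdot x}\exp\left[-e^{-s_m}Z_m(x)\right]\nonumber\\
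&\qquad=|\det(u_1,\dots,u_N)|\int d^Nx\prod_{m=1}^N\frac{e^{z_m\cdot x}}{Z_m(x)}\,\frac{e^{z_m'\cdot x}}{Z_m(x)} . \label{prob}
\end{align}

We sum (\ref{prob}) over all choices of ordered pairs. Choices with dependent differences can be included, since the determinant vanishes for them, and every crossing is counted $2^N$ times. The mean number of crossings is thus
\begin{equation}
\E\,C=2^{-N}\int d^Nx\;\E_x|\det(u_1,\dots,u_N)| ,
\end{equation}
where, under $\E_x$, all $z_m$ and $z_m'$ are drawn independently with the probabilities $e^{z\cdot x}/Z_m(x)$.

Since $Z_m(x)=\prod_{a\in I_m}(1+e^{x_a})$, the components $a\in I_m$ of these vectors are independent, and equal to one with probability $p_a=1/(1+e^{-x_a})$. The entries $u_{m,a}$ with $a\in I_m$ are therefore independent, with mean zero and variance $2p_a(1-p_a)$, while all other entries vanish. In the mean square of the determinant, the cross terms between distinct permutations drop out, and every path in $\mathcal P$ contributes the same amount:
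\begin{equation}
\E_x\det(u_1,\dots,u_N)^2=P\prod_{a=1}^N2p_a(1-p_a)=P\prod_{a=1}^N\frac1{2\cosh^2(x_a/2)} .
\end{equation}
With the Cauchy--Schwarz inequality, we finally obtain
\begin{equation}
\E\,C\le2^{-N}\sqrt P\left(\int_{-\infty}^\infty\frac{ds}{\sqrt2\cosh(s/2)}\right)^N=\left(\frac\pi{\sqrt2}\right)^N\sqrt P .
\end{equation}
Some choice of offsets has only regular crossings, and at most this many. This completes the proof of (\ref{pathbound}).

\end{document}
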